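\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cS{{\mathcal S}}\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\Tr{{\rm Tr}}\def\dist{{\rm dist}}\def\jet{{\rm jet}}
\def\eps{\varepsilon}

\title[The rigidity of the explicit formulas]{From finitely many places to all places:\\ the rigidity of the explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
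We show that the counting function of the hypothetical curve associated to a number field is determined by finitely many places, as it is for a curve over a finite field. For every number field and every modulus, we keep the places of norm below a fixed bound and replace the others by an arbitrary positive measure on the id\`ele class group, supported beyond that bound. We prove that the functional equations of the Hecke $L$-functions force this measure to be that of the prime powers, and that Weil's positivity does so as well. We deduce that the Riemann hypothesis for these $L$-functions is equivalent to an inequality involving a single finite set of places. The proofs rest on an unconditional moving lemma for Weil's pairing.
\end{abstract}

\tableofcontents

\section{Introduction}

The counting function of a curve of genus $g$ over $\F_q$ is determined by finitely many of its values, for two different reasons. The functional equation recovers the zeta function from $N(q),\dots,N(q^g)$. Weil's positivity recovers it from $N(q),\dots,N(q^{2g})$, since a positive measure on the circle with at most $2g$ atoms is determined by its moments of order at most $2g$.

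In \cite{CC}, A.~Connes and C.~Consani describe the counting function of the hypothetical curve $\overline{{\rm Spec}\,\Z}$ as an intersection number for the action of the id\`ele class group on the ad\`ele class space. They stress that it is positive away from $q=1$. This curve has infinite genus, so neither of the above arguments applies to it. One is thus led to a basic question for the search of an absolute geometry. Suppose that some construction yields a positive counting function with the right archimedean terms and the right first few points, together with a functional equation or a Hodge index inequality. Must its remaining points be the primes?

In this paper we show that the answer is {\em yes, for every number field} $\K$. We fix a modulus $\fm$ and view the counting function as a distribution on the corresponding quotient $G$ of the id\`ele class group. There is then a finite set $S$ of places with the following properties.\vspace{.05in}

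$-$~Among positive measures on the classes of large norm, only that of the prime powers can complete the terms at $S$ of the explicit formula to a distribution of positive type (Theorem \ref{thmpos}).\vspace{.05in}

$-$~Among these measures, only that of the prime powers completes the Euler factors at $S$ to functions satisfying Hecke's functional equations (Theorem \ref{thmconv}).\vspace{.05in}

$-$~The Riemann hypothesis for all characters of $G$ is equivalent to an inequality in which only the places of $S$ appear (Theorem \ref{thmpos}).\vspace{.05in}

The competing measures need not be discrete, and in the first statement the competing ``zeros'' may form any positive measure.

Weil's criterion \cite{Weil} involves all the primes. The semilocal approach \cite{Co}, \cite{CCarch} and the work on short intervals \cite{Yo}, \cite{Zhu} use finitely many primes at a time, but the set of primes grows with the support of the test function. Here it stays fixed. Bounds which use only positivity and finitely many primes are classical for discriminants and conductors \cite{Od}, \cite{BHK}. Theorem \ref{thmpos} shows that on $G$, under the Riemann hypothesis, such a bound is exactly attained. Theorem \ref{thmconv} is a converse theorem in the line of Hamburger \cite{Ha} and Kahane--Mandelbrojt \cite{KM}, for Beurling systems in the id\`ele class group. Functional equations of Beurling zeta functions are discussed in \cite{HL}.

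Proofs of the Riemann hypothesis and of some of its extensions have been announced very recently ({\it cf.}\ \cite{An1}, \cite{An2}). We have not verified them and we do not use them. Our uniqueness statements are unconditional, and the Riemann hypothesis only decides whether the first problem has one solution or none.\vspace{.02in}

In section \ref{sectstat} we state the results. They follow from the construction of a test function of positive type which is non-negative at large norms, vanishes at all large prime powers, and whose transform vanishes at all the zeros. The use of such a function to prove uniqueness is borrowed from sphere packing \cite{CE}, \cite{Vi}. The closest earlier construction known to us is the interpolation formula of Bondarenko, Radchenko and Seip \cite{BRS}. It prescribes values at the zeros and at the square roots of the integers, without sign conditions.

In section \ref{sectsieve} we prove that, after sieving by finitely many primes, the integers of $\K$ can be separated by functions of arbitrarily small exponential type. When $\K\neq\Q$ small density is not enough for this, and we use the geometry of torsion points in tori.

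In section \ref{sectpack} we transfer these functions to $G$ and make their transforms vanish at the zeros. For a function located at norm $y$ and built from characters of analytic conductor $Q$, this creates an error located at norm about $Q^2/y$. To separate all ideals one needs $Q\asymp y$. The sieve makes $Q/y$ as small as one wishes, so that the error moves towards smaller norms.

In section \ref{sectmove} we remove the error by an iteration, in the spirit of Kulikov, Nazarov and Sodin \cite{KNS}. In section \ref{sectrigid} we deduce the two rigidity theorems.

\section{From the counting function to the semilocal distribution}\label{sectstat}

In this section we recall the explicit formulas and state our results.

\subsection{Explicit formulas}

Let $\K$ be a number field of degree $d$, with ring of integers $\cO$, and let $\fm\subset\cO$ be a non-zero ideal. Let $U$ be the group of finite unit id\`eles congruent to $1$ modulo $\fm$. We set
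$$
G=C_\K/U,\qquad \ell(g)=\log|g|.
$$
The characters of $G$ are the Hecke characters of conductor dividing $\fm$, of {\em arbitrary} type at infinity. The map $\exp:\K_\infty=\K\otimes\R\to G$ is a local isomorphism, and $\ell(\exp u)=\Tr\,u$. We fix a Euclidean norm on $\K_\infty$ with $|\Tr\,u|\le\|u\|$. It defines an invariant metric on $G$, and $\partial_u$ denotes the derivative along $u$.

The section $t\mapsto\exp(t/d)$ gives $G=G^1\times\R$ with $G^1$ compact. We give $G^1$ mass one. The letter $\chi$ denotes a character of $G$ trivial on $\R$. The dual $\hat G$ consists of the characters $\tau=\chi e^{it\ell}$, with Haar measure $d\tau=\frac1{2\pi}\sum_\chi dt$. We let $|\tau|$ be the norm of the differential of $\tau$, so that $\int(1+|\tau|)^{-d-1}d\tau<\infty$.

All test functions are real valued. Let $\cS$ be the space of smooth functions on $G$ whose derivatives of all orders are $O(e^{-a|\ell|})$ for every $a$. For $F\in\cS$ and $a\in\R$ one has
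\begin{equation}\label{inv}
\hat F(\chi,z)=\int_GF\chi e^{z\ell}dg,\qquad
F(g)=\int_{\hat G}\hat F(\chi,a+it)\,\bar\chi(g)e^{-(a+it)\ell(g)}d\tau .
\end{equation}
We write $\hat F(\tau)=\hat F(\chi,it)$ and $F^\vee(g)=F(g^{-1})$. We call $F$ even if $F^\vee=F$, and of {\em positive type} if $\hat F\ge0$ on $\hat G$. An even distribution is of positive type if it is non-negative on the functions of positive type in $C_c^\infty(G)$.

Let $L(s,\chi)$ be the primitive Hecke $L$-function, without archimedean factors. The explicit formula (\cite{Weil}, \cite[\S2.2]{CC}) reads, for $F\in\cS$,
\begin{equation}\label{expl}
W(F):=\sum_\chi\sum_\rho\hat F(\chi,\rho-\tfrac12)=\hat F(1,-\tfrac12)+\hat F(1,\tfrac12)-\sum_vW_v(F).
\end{equation}
Here $\rho$ runs through the non-trivial zeros of $L(s,\chi)$, and
$$
W_v(F)=\int'_{\K_v^\times}\frac{|u|^{1/2}F(u^{-1})}{|1-u|}\,d^*u ,
$$
with principal values normalized by the standard additive character. Up to the factor $|g|^{1/2}$, the sum $\sum_vW_v$ is the counting distribution. By GRH we mean that all the zeros in \eqref{expl} have real part $\frac12$. Weil's criterion states that GRH holds if and only if $W$ is of positive type.

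For $X>0$, let $S=S(X)$ consist of the archimedean places and of the finite places with $Nv<e^X$. We take $X$ so large that $S$ contains the divisors of $\fm$ and of the different. The {\em semilocal distribution} is
$$
W_S(F)=\hat F(1,-\tfrac12)+\hat F(1,\tfrac12)-\sum_{v\in S}W_v(F).
$$
It is even and continuous on $\cS$. If $\varpi_v\in G$ denotes the class of a uniformizer at $v$, then
$$
W=W_S-\nu_S,\qquad \nu_S=\sum_{v\notin S}\sum_{m\ne0}\frac{\log Nv}{Nv^{|m|/2}}\,\delta_{\varpi_v^m}.
$$
The measure $\nu_S$ is even, positive and supported in $\{|\ell|\ge X\}$.

\subsection{The rigidity theorems}

\begin{thm}\label{thmpos}
There exists $X_0=X_0(\K,\fm)$ such that the following holds for $X\ge X_0$ and $S=S(X)$.\vspace{.05in}

$(1)$~Let $c\ge0$ and let $\nu$ be an even positive Radon measure on $\{|\ell|\ge X\}$. If $W_S-c\,\delta_1-\nu$ is of positive type, then $c=0$ and $\nu=\nu_S$.\vspace{.05in}

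$(2)$~The following conditions are equivalent.

$(a)$~GRH holds.

$(b)$~$W_S-\nu$ is of positive type for some even positive Radon measure $\nu$ on $\{|\ell|\ge X\}$.

$(c)$~$W_S(F)\ge0$ for every $F\in C_c^\infty(G)$ of positive type which is non-negative on $\{|\ell|\ge X\}$.
\end{thm}

The distribution $W_S$ contains the term $\log|{\rm disc}\,\K|\,\delta_1$. Thus the conclusion $c=0$ says that the discriminant cannot be lowered.

Next, let $L_S(s,\chi)$ be the product of the Euler factors of $L(s,\chi)$ at the finite places of $S$. Let $\Pi$ be a positive measure on $\{\ell\ge X\}$ such that $\int e^{-a\ell}d\Pi<\infty$ for some $a$. For $\Re s$ large we set
$$
L_\Pi(s,\chi)=L_S(s,\chi)\exp\int\bar\chi(g)|g|^{\frac12-s}d\Pi(g).
$$
One recovers $L(s,\chi)$ by taking
$$
\Pi=\Pi_S:=\sum_{v\notin S}\sum_{m\ge1}\frac{1}{m\,Nv^{m/2}}\,\delta_{\varpi_v^{-m}}.
$$

\begin{thm}\label{thmconv}
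There exists $X_0=X_0(\K,\fm)$ such that the following holds for $X\ge X_0$. Assume that $(s-1)L_\Pi(s,1)$ and the $L_\Pi(s,\chi)$, $\chi\ne1$, extend to entire functions of finite order. Assume also that they satisfy Hecke's functional equations, that is
$$
\frac{L_\Pi(s,\chi)}{L_\Pi(1-s,\bar\chi)}=\frac{L(s,\chi)}{L(1-s,\bar\chi)}\qquad\text{for all }\chi.
$$
Then $\Pi=\Pi_S$.
\end{thm}

Let $\cV\subset\cS$ be the space of functions such that $\hat F(\chi,\rho-\frac12)=0$ for all $\chi$ and all non-trivial zeros $\rho$ of $L(s,\chi)$. The distribution $W$ vanishes on $\cV$. In the dictionary of \cite{CCM}, test functions are correspondences and elements of $\cV$ play the role of trivial correspondences. The next result moves any correspondence off the periodic orbits of the places outside $S$, with control of signs on both sides of the explicit formula.

\begin{thm}[Moving lemma]\label{thmmove}
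There exist $X_0$ and an even function $F\in\cV$ with the following properties.\vspace{.05in}

$(1)$~$F$ is of positive type and $F(1)>0$.\vspace{.05in}

$(2)$~$F\ge0$ on $\{|\ell|\ge X_0\}$, and $F(\varpi_v^m)=0$ for all $v\notin S(X_0)$ and $m\ne0$.\vspace{.05in}

$(3)$~For every even $H\in C_c^\infty(G)$ there exist an even $V\in\cV$ and $A>0$ such that
$$
|\hat V|\le A\hat F\ \text{ on }\hat G,\qquad |H-V|\le AF\ \text{ on }\{|\ell|\ge X_0\}.
$$
\end{thm}

We make no attempt to estimate $X_0$. In what follows $C$ denotes a positive constant which depends only on $\K$ and $\fm$, and may change from line to line.

\section{The geometry of the sieve}\label{sectsieve}

In this section we interpolate on the sieved integers of $\K$ by slowly oscillating functions. For $\eps>0$, let $\cB_\eps$ be the space of bounded real functions $\phi$ on $\K_\infty$ which extend to entire functions with
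$$
|\phi(y+iy')|\le\|\phi\|_\infty e^{\eps\|y'\|}.
$$
It contains the bounded real functions with spectrum in the ball of radius $\eps$. The {\em jet} of a function at a point is the pair formed by its value and its differential.

\begin{prop}\label{propsieve}
Let $\eps>0$ and let $\mathfrak a\subset\cO$ be a non-zero ideal. There exists a non-zero ideal $\fq\subsetneq\cO$, prime to $\mathfrak a$, such that the set $\Omega$ of elements of $\cO$ prime to $\fq$ has the following properties.\vspace{.05in}

$(1)$~There exists $\Phi\in\cB_\eps$ with $0\le\Phi\le1$ which vanishes on $\Omega$ and satisfies $\Phi(y)\gg\min(1,\dist(y,\Omega))^2$.\vspace{.05in}

$(2)$~For each $\alpha\in\Omega$ and each jet $J$ there exists $\phi\in\cB_\eps$, linear in $J$, with jet $J$ at $\alpha$, jet $0$ at the other points of $\Omega$, and $\|\phi\|_\infty\ll|J|$ uniformly in $\alpha$.
\end{prop}

\subsection{The sieved integers as a Galois orbit}

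We fix a non-zero $\gamma\in\cO$ all of whose positive powers generate the field $\K$. One can take a primitive element of $\cO$ plus a large rational integer. The ratios of distinct conjugates of $\gamma$ are then close to $1$ and of bounded degree, so they are not roots of unity.

We take for $\fq$ a product of primes of degree one, prime to $\gamma\mathfrak a$ and lying over distinct rational primes. Then $\cO/\fq=\Z/q\Z$, where $q=N\fq$. The sum of $1/N\fp$ over the primes of degree one diverges, so $\varphi(q)/q$ can be made arbitrarily small.

The lattice $\fq^*$, dual to $\fq$ for the trace, is a fractional ideal of covolume $\asymp1/q$. By taking norms one sees that its non-zero vectors have length at least $q^{-1/d}/C$. By Minkowski's second theorem it has a basis $\xi_1,\dots,\xi_d$ with $\|\xi_i\|\le Cq^{-1/d}$. By Cramer's rule, the matrix of multiplication by $\gamma$ in this basis has entries bounded by $C$. This matrix defines an isogeny $[\gamma]$ of $(\C^\times)^d$. The characters
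$$
e_i(y)=e^{2\pi i\,\Tr(\xi_iy)}
$$
define an embedding $e:\K_\infty/\fq\to(\C^\times)^d$ with $e(\gamma y)=[\gamma]e(y)$. The point $e(1)$ has order $q$, and
$$
E:=e(\Omega)=\{e(1)^a\mid a\in(\Z/q\Z)^\times\}.
$$
Thus $E$ is a single Galois orbit, $|E|=\varphi(q)$ and $[\gamma]E=E$.

\begin{lem}\label{lemorbit}
Every function on $E$ is the restriction of a polynomial of degree at most $C\varphi(q)^{1/d}$, where $C$ does not depend on $\fq$.
\end{lem}

The proof combines the Galois argument of Beukers and Smyth \cite{BS} with a comparison of Hilbert functions as in \cite{AV} and \cite{Ma}. We use two known results.\vspace{.05in}

$\bullet$~Let $V\subset(\C^\times)^d$ be a union of $k$-dimensional irreducible components of a variety defined by polynomials of degree at most $n$. Then the Hilbert function of its projective closure satisfies, for $m>dn$,
\begin{equation}\label{hilb}
\binom{m-dn+k}{k}\deg V\le\cH(V;m)\le\binom{m+k}{k}\deg V .
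\end{equation}
The upper bound is due to Chardin \cite{Ch}, and the lower bound to Chardin and Philippon \cite[Corollaire 3]{CP}. We refer to \cite[\S2.2]{Ma} for this formulation.\vspace{.05in}

$\bullet$~The tropical variety of an irreducible $k$-dimensional subvariety of a torus is the support of a rational fan of pure dimension $k$. Its formation commutes with taking images under homomorphisms of tori (\cite{BG}, \cite[Chapter 3]{MS}).

\begin{proof}
Let $Z(n)\subset(\C^\times)^d$ be the common zero set of the polynomials of degree at most $n$ which vanish on $E$. It is defined over $\Q$, so it has the same local dimension $k(n)$ at all points of $E$. By counting monomials one gets $k(n_0)<d$ for some $n_0\le C\varphi(q)^{1/d}$. We claim that if $0<k(n)<d$, then $k(Cn)<k(n)$.

Set $k=k(n)$. The $k$-dimensional components of $Z(n)$ which meet $E$ fall into Galois orbits, and the union of each orbit contains $E$. Let $V$ be such a union of least degree, and let $V'$ be any other. For $m=(2d+1)dn$, the ratio of the two binomial coefficients in \eqref{hilb} is at most $(1+\frac1{2d})^k<2$. Since $\deg(V\cup V')\ge2\deg V$, we get $\cH(V\cup V';m)>\cH(V;m)$. Hence some polynomial of degree at most $m$ vanishes on $V\supset E$ but not on $V'$. As $Z(m)$ is Galois stable, it contains no component of $V'$. Thus every $k$-dimensional component of $Z(m)$ which meets $E$ is a component of $V$.

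Let $P$ be a polynomial of degree at most $m$ vanishing on $E$. Then $P\circ[\gamma]$ vanishes on $E$ and is, up to a monomial, a polynomial of degree at most $m'=Cm\ge m$. Therefore $[\gamma]Z(m')\subset Z(m)$.

Assume that $k(m')=k$. Then $V\subset Z(m')$. The image under $[\gamma]$ of a component of $V$ is a $k$-dimensional irreducible subvariety of $Z(m)$ which meets $E$, so it is again a component of $V$. Hence some component $V_0$ is fixed by a power of $[\gamma]$. The tropical variety of $V_0$ lies in ${\rm Hom}(\fq^*,\R)=\K\otimes\R$ and is invariant under that power of $\gamma$. Its maximal cones span finitely many rational subspaces of dimension $k$, and a further power of $\gamma$ fixes each of them. This power generates $\K$, so it fixes no $\Q$-subspace of $\K$ other than $0$ and $\K$. This contradiction proves the claim.

After fewer than $d$ steps we obtain $k(n)=0$ with $n\le C\varphi(q)^{1/d}$. The points of $E$ are then components of $Z(n)$, and \eqref{hilb} gives $\cH(E;dn+1)=|E|$.
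\end{proof}

\subsection{Proof of Proposition \ref{propsieve}}

By Lemma \ref{lemorbit}, for each $\alpha\in\Omega/\fq$ there exists a real $\fq$-periodic trigonometric polynomial $T_\alpha$ which equals $1$ on the class $\alpha$ and $0$ on the rest of $\Omega$. Its frequencies, like those of the $e_i$, are bounded by $C(\varphi(q)/q)^{1/d}$. We choose $\fq$ so that this bound is a sufficiently small multiple of $\eps$. The functions written below then belong to $\cB_\eps$.

We take for $\Phi$ a positive multiple of
$$
\Big(1-\sum_\alpha T_\alpha\Big)^2+\sum_{\alpha,i}T_\alpha^2\,|e_i-e_i(\alpha)|^2 .
$$
It vanishes on $\Omega$. If $\Phi(y)=0$, then $T_\alpha(y)\ne0$ for some $\alpha$, so $e(y)=e(\alpha)$ and $y\in\Omega$. Near $\alpha\in\Omega$ one has $\Phi(y)\gg\|y-\alpha\|^2$. Thus $(1)$ follows from the compactness of $\K_\infty/\fq$.

For $\alpha\in\Omega$ set $t_i=\Tr(\xi_i(y-\alpha))$ and $\psi=T_\alpha\prod_i\frac{\sin\pi t_i}{\pi t_i}$. Then $\psi(\alpha)=1$, and $\psi$ vanishes at the other points of $\Omega$. The functions $\psi^2(c_0+\sum_i c_i\sin2\pi t_i)$ realize every jet at $\alpha$. This gives $(2)$, with a uniform bound since $\Omega/\fq$ is finite.\qed

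\section{Test functions of small conductor}\label{sectpack}

In this section we show that a slowly oscillating function on $G$, supported at large norms, is very close there to an element of $\cV$. The parameter $\eps\in(0,1]$ will be fixed in \S\ref{sectweight}. The constants $C$ do not depend on it.

\subsection{Packets}

We fix finite id\`eles $c$, with integral ideals, which represent the finitely many cosets of the image of $\K_\infty^\times$ in $G$. Since $G^1$ is compact, each $g\in G$ can be written as
\begin{equation}\label{rep}
g=c\,y(g),\qquad y(g)\in\K_\infty^\times,\qquad\|y(g)^{\pm1}\|\le Ce^{\pm\ell(g)/d}.
\end{equation}
We fix $\delta\in(0,\frac1{40}]$ such that $\exp$ is injective on the ball $\|u\|\le\delta$. We also fix a Gevrey function $h:\K_\infty\to[0,1]$, supported in $\|u\|<\delta$ and equal to $1$ for $\|u\|\le\delta/2$, with $\|\partial_v^jh\|_\infty\le(Cj^2)^j$ for unit vectors $v$.

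\begin{defn}
Let $\ell(g)=n\ge0$ and let $\phi\in\cB_\eps$ with $\|\phi\|_\infty\le1$. The {\em packet} $[g,\phi]$, of {\em height} $n$, is the function on $G$ supported in the $\delta$-ball around $g$ and given there by
$$
[g,\phi](g\exp u)=h(u)\,\phi(y(g)e^u).
$$
\end{defn}

We set $T_n=\eps e^{n/d}$.

\begin{lem}\label{lempack}
There is a constant $C_0=C_0(\K,\fm)$ such that every packet $f$ of height $n$ satisfies, for $j\ge0$, $\|v\|=1$ and $a\in\R$,
\begin{equation}\label{pack}
\begin{gathered}
\|\partial_v^jf\|_\infty\le\big(C_0(T_n+j^2)\big)^j,\\
|\tau|^j|\hat f(\chi,a+it)|\le e^{an+|a|}\big(C_0(T_n+j^2+|a|)\big)^j .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{rep}, the entire function $\zeta\mapsto\phi(y(g)e^{u+\zeta v})$ is bounded by $e^{CT_nr}$ for $|\zeta|\le r\le1$. Cauchy's inequality with $r=j/(T_n+j)$ bounds its $j$-th derivative at $0$ by $(C(T_n+j))^j$. Leibniz's rule then gives the first estimate. For the second, choose a unit vector $v$ on which the differential of $\tau$ has modulus $|\tau|$, and integrate $fe^{a\ell}\tau$ by parts $j$ times along $v$. The support of $f$ lies in $\{|\ell-n|\le\delta\}$, which has measure less than $1$.
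\end{proof}

\subsection{Elements of $\cV$}

We set
$$
D(\chi,z)=(1-2^{\frac12-z})L(\tfrac12+z,\chi).
$$
These functions are entire, and of polynomial growth in $|\tau|$ on vertical strips, uniformly in $\chi$. For every integer $\sigma\ge1$ one has
\begin{equation}\label{Dbound}
|D(\chi,\sigma+it)|\le C,\qquad|D(\chi,-\sigma+it)|\le\big(C(\sigma+|\tau|)\big)^{d\sigma}.
\end{equation}
The second bound follows from the first and the functional equation. Indeed the conductors are bounded, and a real place contributes the factor $\pi^{-\sigma}|\Gamma(b+\sigma)/\Gamma(b)|\le(|b|+\sigma)^\sigma$ with $|b|\le C(\sigma+|\tau|)$. A complex place contributes a similar factor with $2\sigma$ in place of $\sigma$.

For $f\in\cS$ we define $\cD f\in\cS$ and $\Theta_\pm f$ by
$$
\widehat{\cD f}=D^2\hat f,\qquad\Theta_\pm f=\cD f\pm(\cD f)^\vee .
$$
The functional equation shows that $\cV^\vee=\cV$, so $\Theta_\pm f\in\cV$.

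The Euler factor at a finite place $v$ is the transform of $\delta_1+\sum_{m\ge1}Nv^{-m/2}\kappa_{v,m}$, where $\kappa_{v,m}$ is the uniform probability measure on the elements of $\K_v^\times$ of valuation $m$. It follows that
\begin{equation}\label{kappa}
\cD f=f+\kappa*f,
\end{equation}
where $\kappa$ is a real measure supported in $\{\ell\le-\log2\}$, with $\int e^\ell d|\kappa|<\infty$.

We also need elements of $\cV$ of positive type. Fix a real Schwartz function $\phi_0$ on $\K_\infty$, with $|\phi_0|\le1$, whose Fourier transform has compact support and is positive on the closed unit ball. Let $\lambda=2C_0$. Let $a_n$ be the function supported in the $\delta$-ball around $1\in G$ and given there by $a_n(\exp u)=h(u)\phi_0(\lambda T_nu)$. As in Lemma \ref{lempack}, one has
\begin{equation}\label{an}
|\tau|^j|\hat a_n(\chi,a+it)|\le e^{|a|}\big(C(T_n+j^2+|a|)\big)^j .
\end{equation}
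We define the even function $P_n\in\cV$ by
$$
\hat P_n(\chi,z)=(D\hat a_n)(\chi,z)\,(D\hat a_n)(\bar\chi,-z).
$$
On $\hat G$ one has $\hat P_n=|D|^2|\hat a_n|^2$.

From now on $x$ stands for $\ell(g)$. We let $|\Psi|_2(g)$ be the maximum of $|\partial_v^j\Psi(g)|$ over $0\le j\le2$ and $\|v\|=1$.

\begin{lem}\label{lemrefl}
There is a constant $C_1=C_1(\K,\fm)\ge1$ with the following property. Let $\Psi=P_n$, or $\Psi=(\cD f)^\vee$ with $f$ a packet of height $n$. Then for every integer $\sigma\ge1$,
\begin{equation}\label{refl}
|\Psi|_2(g)\le e^{4n}\Big(C_1\max\big(\eps e^{n-x},\,\sigma^{4d}e^{-x}\big)\Big)^\sigma .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{inv} to $\cD f$ at $g^{-1}$, with $a=-\sigma$. Two derivatives cost a factor $C(\sigma+|\tau|)^2$. By \eqref{Dbound}, and by \eqref{pack} with $j=0$ and $j=2d\sigma+d+3$, we get
\begin{align*}
|(\cD f)^\vee|_2(g)&\le C^\sigma e^{-\sigma x}\int(\sigma+|\tau|)^{2d\sigma+2}|\hat f(\chi,-\sigma+it)|\,d\tau\\
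&\le C^\sigma e^{-\sigma(n+x)}(T_n+\sigma^2)^{2d\sigma+d+3}.
\end{align*}
In the same way, \eqref{inv} with $a=\sigma$, together with \eqref{Dbound} and \eqref{an}, gives
$$
|P_n|_2(g)\le C^\sigma e^{-\sigma x}(T_n+\sigma^2)^{d\sigma+d+3}.
$$
One has $(T_n+\sigma^2)^{d+3}\le C^\sigma e^{4n}$ and $T_n^d\le\eps e^n$. Thus both bounds imply \eqref{refl}.
\end{proof}

\subsection{Series of packets}\label{sectweight}

We now fix
$$
\eps=e^{-8}/C_1,\qquad w(x)=e^{-20x^2}.
$$
We take $\fq$, $\Omega$ and $\Phi$ from Proposition \ref{propsieve}, with $\mathfrak a$ the product of the ideals of the id\`eles $c$. Finally we let $Y$ be a large integer. The constants implied by $\ll$ may depend on all previous choices, but {\em not on $Y$}. For a smooth function $R$ on $G$ we set
$$
\|R\|_*=\sup_{x\ge Y}\frac{|R|_2(g)}{w(x)e^{-10x}} .
$$

A {\em series} is a sum $f=\sum_ic_i\,w(n_i)f_i$, where $|c_i|\le1$, $f_i$ is a packet of height $n_i\ge Y$, and at most $Ce^n$ of the heights lie in any interval $[n,n+1]$. By \eqref{pack} it converges in $\cS$. So does the sum over integers
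$$
P=\sum_{n\ge Y}w(n-3)P_n\in\cV .
$$

\begin{lem}\label{lemseries}
For $Y$ large enough, every series $f$ satisfies
\begin{equation}\label{small}
\|\Theta_\pm f-f\|_*+\|P\|_*\ll e^{-Y},
\end{equation}
\begin{equation}\label{domin}
|\widehat{\Theta_+f}|\ll e^{-Y}\hat P\quad\text{on }\hat G.
\end{equation}
\end{lem}

\begin{proof}
Let $n,x\ge Y$ and let $\Psi$ be as in Lemma \ref{lemrefl}. We first show that
\begin{equation}\label{negl}
w(n-3)|\Psi|_2(g)\ll w(x)\,e^{5n-20(n+x)}.
\end{equation}
If $x\le n-4$ we take $\sigma=1$ in \eqref{refl}. Then $|\Psi|_2\ll e^{5n}$, while $w(n-3)\le w(x)e^{-20(n+x-3)}$.

If $x>n-4$ we take $\sigma=\lceil40(n+x)\rceil\ll x$. One has $w(n-3)\le w(x)e^{\sigma(x-n+4)}$, so that
$$
w(n-3)(C_1\eps e^{n-x})^\sigma\le w(x)e^{-4\sigma}.
$$
For $Y$ large one also has
$$
(C_1\sigma^{4d}e^{-x})^\sigma\le e^{-\sigma x/2}\le w(x)e^{-20nx}.
$$
This proves \eqref{negl}.

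Let $f_i$ be a packet of height $n$. The function $\kappa*f_i$ of \eqref{kappa} vanishes for $x>n-\frac12$. For $Y\le x\le n-\frac12$ only the part of $\kappa$ in $\{\ell\ge-n\}$ contributes, and its mass is $O(e^n)$. Hence $|\kappa*f_i|_2\ll e^{3n}$ there, while $w(n)\le w(x)e^{-10(n+x)}$. Together with \eqref{negl} this gives
$$
w(n)\|\Theta_\pm f_i-f_i\|_*+w(n-3)\|P_n\|_*\ll e^{-5n},
$$
and \eqref{small} follows by summation.

Next, fix $\tau$ and let $n\ge Y$ be the least integer with $|\tau|\le\lambda T_n$. After the change of variable $u\mapsto u/\lambda T_n$, dominated convergence and the choice of $\phi_0$ give $|\hat a_n(\tau)|\gg e^{-n}$ for $Y$ large. Thus
\begin{equation}\label{Plow}
\hat P(\tau)\gg|D(\tau)|^2w(n-3)e^{-2n},\qquad|\widehat{\Theta_+f}(\tau)|\le2|D(\tau)|^2|\hat f(\tau)|.
\end{equation}
The packets of height at least $n-2$ contribute $O(w(n-2)e^n)$ to $\hat f(\tau)$. If $f_i$ has height $m<n-2$, then $n>Y$, so that $|\tau|>2C_0T_{n-1}$. By \eqref{pack} with $j=80dn$, and for $Y$ large,
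$$
|\hat f_i(\tau)|\le\max\Big(\frac{T_m}{T_{n-1}},\frac{j^2}{T_{n-1}}\Big)^j\le\max\big(e^{-80n(n-1-m)},e^{-40n^2}\big)\le\frac{w(n)}{w(m)}.
$$
There are $O(e^n)$ such packets. Hence $|\hat f(\tau)|\ll w(n-2)e^n$. Since $w(n-2)\ll w(n-3)e^{-40n}$, the bound \eqref{domin} follows from \eqref{Plow}.
\end{proof}

\section{The moving lemma}\label{sectmove}

In this section we prove Theorem \ref{thmmove}. We set
$$
\cN=\bigcup_cc\,\Omega\subset G,\qquad r(g)=\min(\delta,\dist(g,\cN)).
$$
The kernel of $\K_\infty^\times\to G$ consists of units of $\cO$, and these preserve $\Omega$. Thus $cy\in\cN$ if and only if $y\in\Omega$. By \eqref{rep}, the set $\cN$ has at most $Ce^n$ points with $\ell\in[n,n+1]$.

The set $\cN$ contains the prime powers. Indeed, let $v\nmid\fq\fm$ correspond to the prime ideal $\fp$, and let $m\ge1$. Write the id\`ele $\varpi_v^{-m}$ as $\alpha^{-1}cyu$, with $\alpha\in\K^\times$, $y\in\K_\infty^\times$ and $u\in U$. Then $y=\alpha$ in $\K_\infty$, and $(\alpha)$ is the product of $\fp^m$ by the ideal of $c$. Hence $\alpha\in\Omega$ and
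\begin{equation}\label{primes}
\varpi_v^{-m}\in\cN .
\end{equation}

\subsection{Interpolation in $\cV$}

\begin{lem}\label{leminterp}
Let $Y$ be large enough and fix a sign $\pm$. For every smooth $R$ with $\|R\|_*\le1$, there exists a series $f$ such that $V=\Theta_\pm f$ satisfies
\begin{align}
|V|_2(g)&\ll w(x-\delta)e^{-7x}&&\text{for }x\ge Y,\label{Vsize}\\
|R(g)-V(g)|&\ll e^{-x}w(x+\delta)\,r(g)^2&&\text{for }x\ge Y+1.\label{Vclose}
\end{align}
\end{lem}

\begin{proof}
Let $z\in\cN$ with $\ell(z)\ge Y$, and let $J$ be a jet at $z$. One has $y(z)\in\Omega$ and $\|y(z)^{-1}\|\le C$. Proposition \ref{propsieve} $(2)$ therefore gives a function $b_{z,J}$, linear in $J$, with jet $J$ at $z$ and jet $0$ at the other points of $\cN$. It is $O(|J|)$ times a packet centered at $z$.

Consider the Banach space of families of jets $J=(J_z)$, indexed by these points $z$, with the norm $\|J\|=\sup|J_z|/w(\ell(z))$. The function $BJ=\sum_zb_{z,J_z}$ is $O(\|J\|)$ times a series. Let $\jet(R)$ be the family of jets of $R$. One has
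$$
\jet(BJ)=J,\qquad\|\jet(R)\|\ll e^{-10Y}\|R\|_* .
$$
By \eqref{small}, the operator $J\mapsto\jet(\Theta_\pm BJ)$ differs from the identity by $O(e^{-10Y})$. It is therefore invertible for $Y$ large. Let $J$ solve $\jet(\Theta_\pm BJ)=\jet(R)$. Then $\|J\|\ll e^{-10Y}$, so $f=BJ$ is a series.

The equality $J=\jet(R)-\jet(\Theta_\pm f-f)$ improves the bound on $J$ to
$$
|J_z|\ll w(\ell(z))e^{-10\ell(z)}.
$$
A point $g$ lies in the support of $O(e^x)$ of the functions $b_{z,J_z}$. Each of them has $|\ell(z)-x|\le\delta$ and $|b_{z,J_z}|_2\ll e^{2x}|J_z|$. Thus $f$ satisfies the bound \eqref{Vsize}. By \eqref{small} so does $V$, and hence so does $R-V$.

The jets of $R-V$ vanish on $\cN\cap\{\ell\ge Y\}$. For $x\ge Y+1$, Taylor's formula at the nearest point of $\cN$ gives
$$
|R(g)-V(g)|\ll w(x-2\delta)e^{-7x}r(g)^2
$$
when $r(g)<\delta$. The same bound is immediate when $r(g)=\delta$. Finally $w(x-2\delta)\le w(x+\delta)e^{3x}$, since $\delta\le\frac1{40}$.
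\end{proof}

\subsection{Proof of Theorem \ref{thmmove}}

Let $(g_i)$ be a maximal $\frac\delta2$-separated subset of $\{\ell\ge Y\}$, and consider the series
$$
f_0=\sum_iw(\ell(g_i))\,[g_i,\Phi].
$$
It is non-negative and vanishes on $\cN$. Every $g$ with $x\ge Y$ is of the form $g_i\exp u$ with $\|u\|\le\delta/2$. The point $y=y(g_i)e^u$ has bounded inverse, so $r(g)\ll\dist(y,\Omega)$. Proposition \ref{propsieve} $(1)$ and \eqref{pack} then give
\begin{equation}\label{f0}
f_0(g)\gg w(x+\delta)\,r(g)^2,\qquad|f_0|_2(g)\ll w(x-\delta)e^{2x}\qquad(x\ge Y).
\end{equation}

For $Y$ large, \eqref{small} allows us to apply Lemma \ref{leminterp}, with the corresponding signs, to
$$
R_+=\Theta_+f_0+P-f_0,\qquad R_-=\Theta_-f_0-f_0 .
$$
Let $V_\pm$ be the resulting functions and set
$$
F_+=\Theta_+f_0+P-V_+,\qquad F_-=\Theta_-f_0-V_- .
$$
Then $F_\pm-f_0=R_\pm-V_\pm$. By \eqref{Vclose}, \eqref{f0} and \eqref{domin}, we can fix $Y$ once and for all so that
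\begin{equation}\label{Fpm}
\tfrac12f_0\le F_\pm\le2f_0\ \text{ on }\{\ell\ge Y+1\},\qquad\hat F_+\ge\tfrac12\hat P\ \text{ on }\hat G .
\end{equation}
We take $X_0\ge Y+1$ such that $S(X_0)$ contains the divisors of $\fq$, of $\fm$ and of the different.

The function $F=F_+$ is even and belongs to $\cV$. Property $(1)$ follows from \eqref{Fpm} and \eqref{Plow}, since $F(1)=\int\hat F\,d\tau$. Property $(2)$ follows from \eqref{Fpm} and \eqref{primes}. To prove $(3)$ we may assume that $\|H\|_*\le1$. Let $V$ be given by Lemma \ref{leminterp} for $R=H$ and the sign $+$. Then $|\hat V|\ll\hat F$ by \eqref{domin} and \eqref{Fpm}. One has $|H-V|\ll F$ on $\{\ell\ge X_0\}$ by \eqref{Vclose}, \eqref{f0} and \eqref{Fpm}, and on $\{\ell\le-X_0\}$ by symmetry.\qed

\section{The rigidity of the counting function}\label{sectrigid}

In this section we deduce Theorem \ref{thmpos} from the even function $F_+$, and Theorem \ref{thmconv} from the odd function $F_-$.

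\subsection{Positivity: proof of Theorem \ref{thmpos}}

Let $F$ and $X_0$ be as in Theorem \ref{thmmove}, and let $X\ge X_0$. Let $H\in C_c^\infty(G)$ be even, with associated $V$ and $A$. Both $F$ and $H-V$ vanish on the support of $\nu_S$, and $W$ vanishes on $\cV$. Hence
\begin{equation}\label{WS}
W_S(F)=0,\qquad W_S(V)=\nu_S(H).
\end{equation}
Fix a non-negative $\eta\in C_c^\infty(\R)$ of positive type with $\eta(0)=1$, and set $\eta_k=\eta(\ell/k)$. Multiplication by $\eta_k$ preserves signs and preserves positive type. It converges pointwise to the identity on $\cS$ as $k\to\infty$.

$(1)$~Assume that $\Delta=W_S-c\,\delta_1-\nu$ is of positive type. By \eqref{WS},
$$
\Delta(F\eta_k)+cF(1)+\nu(F\eta_k)=W_S(F\eta_k)\to0 .
$$
The three terms on the left are non-negative. Thus $c=0$, $\Delta(F\eta_k)\to0$ and $\nu(F\eta_k)\to0$. The functions $(AF\pm V)\eta_k$ are of positive type, so $\Delta(V\eta_k)\to0$. Since $|H-V|\le AF$ on the support of $\nu$, one also has $\nu((H-V)\eta_k)\to0$. Therefore
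$$
\nu(H\eta_k)=\nu((H-V)\eta_k)+W_S(V\eta_k)-\Delta(V\eta_k)\to W_S(V)=\nu_S(H).
$$
This gives $\nu(H)=\nu_S(H)$ for every even $H$, and hence $\nu=\nu_S$.

$(2)$~One gets $(a)\Rightarrow(b)$ by taking $\nu=\nu_S$, and $(b)\Rightarrow(c)$ is immediate. Assume $(c)$ and let $H$ be of positive type. The function $H'=H-V+AF$ is of positive type and non-negative on $\{|\ell|\ge X\}$. By \eqref{WS},
$$
W(H)=W_S(H)-\nu_S(H)=W_S(H')=\lim_kW_S(H'\eta_k)\ge0 .
$$
Weil's criterion then gives $(a)$.\qed

\subsection{The functional equation: proof of Theorem \ref{thmconv}}

We keep the value of $Y$ fixed above and take $X\ge X_0$. The implied constants do not depend on $X$ or on $\Pi$. Let $\mu=\Pi-\Pi_S$, and let $\exp^*$ be the exponential for convolution. Choose $a\ge1$ with $\int e^{-a\ell}d|\mu|<\infty$. For $\Re z\ge a$, the function
$$
Q(\chi,z)=\frac{L_\Pi(\frac12+z,\chi)}{L(\frac12+z,\chi)}=\int\bar\chi e^{-z\ell}\,d(\exp^*\!\mu)
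$$
is bounded uniformly in $\chi$. By hypothesis $Q(\chi,z)=Q(\bar\chi,-z)$, and $QD$ is entire of finite order. By the Phragm\'en--Lindel\"of principle, $QD$ has polynomial growth in the strip $|\Re z|\le a$ for each $\chi$.

Let $f\in\cS$. We shift the contour for each $\chi$ and then replace $(\chi,z)$ by $(\bar\chi,-z)$. This gives
\begin{align*}
\int(QD^2\hat f)(\chi,a+it)\,d\tau&=\int(QD^2\hat f)(\chi,-a+it)\,d\tau\\
&=\int Q(\chi,a+it)\,(D^2\hat f)(\bar\chi,-a-it)\,d\tau .
\end{align*}
By \eqref{inv}, this means that
\begin{equation}\label{poisson}
\int V\,d(\exp^*\!\mu)=0\qquad\text{for all }V\in\Theta_-\cS .
\end{equation}

We shall see that the non-linear terms in \eqref{poisson} are negligible. For a measure $M$ of exponential growth on $\{\ell\ge X\}$ and for $V\in\cS$, set $V_M(g)=\int V(gg')\,dM(g')$. For $x,x'\ge1$, expanding the squares gives
$$
w(x+x'-\delta)e^{2(x+x')}\le w(x)e^{-10x}\,w(x'+\delta)e^{-x'} .
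$$
Hence, whenever
\begin{equation}\label{hyp}
\int w(\ell+\delta)\,d|M|\ll1,\qquad|V|_2(g)\ll w(x-\delta)e^{2x}\quad(x\ge Y),
\end{equation}
one has
\begin{equation}\label{shift}
\|V_M\|_*\ll e^{-X}.
\end{equation}

We first bound $\Pi$. Set $I=\exp^*\Pi$, $I_S=\exp^*\Pi_S$ and $M_0=\exp^*(-\Pi_S)-\delta_1$. One has $|M_0|\le I_S$ and $\int e^{-\ell}dI_S\le\zeta_\K(\frac32)$. Take
$$
V=\Theta_-\Big(\sum_iw(\ell(g_i))\,[g_i,1]\Big).
$$
The series in parentheses is at least $w(x+\delta)$ for $x\ge Y$. By \eqref{pack} and \eqref{small}, the pair $(M_0,V)$ satisfies \eqref{hyp}. Since $w(x)\ll w(x+\delta)e^x$, the bounds \eqref{small} and \eqref{shift} give $V+V_{M_0}\ge\frac12w(x+\delta)$ for $x\ge X$, once $X$ is large. Now \eqref{poisson} reads $\int(V+V_{M_0})\,dI=0$. The measure $I-\delta_1$ is positive and supported in $\{\ell\ge X\}$, while $(V+V_{M_0})(1)=O(1)$. It follows that
\begin{equation}\label{apriori}
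\int w(\ell+\delta)\,dI\ll1 .
\end{equation}

Next, write $\exp^*\!\mu=\delta_1+\mu+\mu*M$, with $M=\sum_{k\ge2}\mu^{*(k-1)}/k!$. The measure $M$ is supported in $\{\ell\ge X\}$, and $|M|\le I*I_S$. Since $w(x+x'+\delta)\le w(x+\delta)w(x')$ for $x,x'\ge0$, the bound \eqref{apriori} shows that $M$ satisfies \eqref{hyp}. Set
$$
\|\mu\|=\sup\{|\mu(R)|\mid R\text{ smooth},\ \|R\|_*\le1\}.
$$
This is finite, as $\mu$ has exponential growth. Let $V\in\Theta_-\cS$ satisfy \eqref{hyp}. Then $V(1)=0$, and \eqref{poisson} and \eqref{shift} give
\begin{equation}\label{lin}
|\mu(V)|=|\mu(V_M)|\ll e^{-X}\|\mu\| .
\end{equation}
By \eqref{f0}, \eqref{small} and \eqref{Vsize}, this applies to $F_-$ and to the functions provided by Lemma \ref{leminterp} with the sign $-$.

Finally, let $\|R\|_*\le1$ and let $V$ be the function which that lemma associates to $R$. On $\{\ell\ge X\}$ one has $|R-V|\ll F_-$, and $F_-$ vanishes on the support of $\Pi_S$. Since $\Pi$ is positive,
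$$
|\mu(R-V)|=|\Pi(R-V)|\ll\Pi(F_-)=\mu(F_-).
$$
Applying \eqref{lin} to $V$ and to $F_-$, we obtain $\|\mu\|\ll e^{-X}\|\mu\|$. For $X$ large enough, depending only on $\K$ and $\fm$, this forces $\mu=0$.\qed

\begin{rem}{\rm
The set $S$ in Theorem \ref{thmpos} has to grow with the modulus. Fix $S$, take $\fm=\fp^e$ with $\fp\in S$, and assume GRH. Let $\nu\neq\nu_S$ be the average of $\nu_S$ under the finite subgroup $(1+\fp^{e-1})/(1+\fp^e)$ of $G$. On the characters which are trivial on this subgroup, $W_S-\nu$ agrees with $W$. On the others it agrees with $W_S$, whose spectral density there is at least $e\log N\fp-O_S(1)$. Thus $W_S-\nu$ is of positive type for $e$ large.
}\end{rem}

\begin{thebibliography}{99}

\bibitem{AV} F.~Amoroso, E.~Viada, {\em Small points on subvarieties of a torus}, Duke Math. J. 150 (2009), 407--442.

\bibitem{BS} F.~Beukers, C.~J.~Smyth, {\em Cyclotomic points on curves}, in Number Theory for the Millennium I, A K Peters (2002), 67--85.

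\bibitem{BG} R.~Bieri, J.~R.~J.~Groves, {\em The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BRS} A.~Bondarenko, D.~Radchenko, K.~Seip, {\em Fourier interpolation with zeros of zeta and $L$-functions}, Constr. Approx. 57 (2023); arXiv:2005.02996.

\bibitem{BHK} A.~R.~Booker, G.~A.~Hiary, J.~P.~Keating, {\em Detecting squarefree numbers}, Duke Math. J. 164 (2015); arXiv:1304.6937.

\bibitem{Ch} M.~Chardin, {\em Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem{CP} M.~Chardin, P.~Philippon, {\em R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem{CE} H.~Cohn, N.~Elkies, {\em New upper bounds on sphere packings I}, Ann. of Math. 157 (2003), 689--714.

\bibitem{Co} A.~Connes, {\em Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) 5 (1999), 29--106.

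\bibitem{CC} A.~Connes, C.~Consani, {\em From monoids to hyperstructures: in search of an absolute arithmetic}, in Casimir Force, Casimir Operators and the Riemann Hypothesis, de Gruyter (2010), 147--198.

\bibitem{CCarch} A.~Connes, C.~Consani, {\em Weil positivity and trace formula, the archimedean place}, Selecta Math. (N.S.) 27 (2021); arXiv:2006.13771.

\bibitem{CCM} A.~Connes, C.~Consani, M.~Marcolli, {\em The Weil proof and the geometry of the adeles class space}, arXiv:math/0703392.

\bibitem{Ha} H.~Hamburger, {\em \"Uber die Riemannsche Funktionalgleichung der $\zeta$-Funktion}, Math. Z. 10 (1921), 240--254.

\bibitem{HL} T.~W.~Hilberdink, M.~L.~Lapidus, {\em Beurling zeta functions, generalised primes, and fractal membranes}, Acta Appl. Math. 94 (2006); arXiv:math/0410270.

\bibitem{KM} J.-P.~Kahane, S.~Mandelbrojt, {\em Sur l'\'equation fonctionnelle de Riemann et la formule sommatoire de Poisson}, Ann. Sci. \'Ecole Norm. Sup. 75 (1958), 57--80.

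\bibitem{KNS} A.~Kulikov, F.~Nazarov, M.~Sodin, {\em Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{MS} D.~Maclagan, B.~Sturmfels, {\em Introduction to Tropical Geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem{Ma} C.~Mart\'{\i}nez, {\em The number of maximal torsion cosets in subvarieties of tori}, arXiv:1509.05898.

\bibitem{Od} A.~M.~Odlyzko, {\em Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, J. Th\'eor. Nombres Bordeaux 2 (1990), 119--141.

\bibitem{Vi} M.~Viazovska, {\em The sphere packing problem in dimension $8$}, Ann. of Math. 185 (2017), 991--1015.

\bibitem{Weil} A.~Weil, {\em Sur les ``formules explicites'' de la th\'eorie des nombres premiers}, Comm. S\'em. Math. Univ. Lund (1952), 252--265.

\bibitem{Yo} H.~Yoshida, {\em On Hermitian forms attached to zeta functions}, Adv. Stud. Pure Math. 21 (1992), 281--325.

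\bibitem{Zhu} X.~Zhu, {\em Weil positivity in compact windows: a finite reduction, certified two-sided bounds, and a Landau--Widom decay law}, arXiv:2608.24827.

\bibitem{An1} {\em Preserving human understanding by compressing for the reader: a case study on the Lean proof of the Riemann hypothesis}, arXiv:2612.13303.

\bibitem{An2} {\em Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.

\end{thebibliography}
\end{document}
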